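# Limits that preserve regular epimorphisms in Goursat categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gran and Rodelo characterised Goursat categories by the stability of regular epimorphisms under pullbacks of split epimorphisms, and by a restricted Beck–Chevalley condition. We extend their stability theorem to cubical diagrams of split epimorphisms of every finite dimension, and prove a version without splittings. For simplicial objects we classify the admissible shapes: stability under limits over a finite connected ordered complex characterises Goursat categories exactly when the complex is acyclic and is not a simplex. We also show that in an exact Goursat category the Beck–Chevalley condition holds for every pushout of regular epimorphisms.

## 1. Introduction

A regular category is *Goursat* if $RSR=SRS$ for all equivalence relations $R,S$ on the same object. It is *Mal'tsev* if $RS=SR$. A *point* is a split epimorphism with a chosen section, and $\mathrm{Eq}(f)$ denotes the kernel pair of $f$. A morphism of diagrams is called a regular epimorphism if all its components are.

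### Previous results

Gran and Rodelo [GR, Theorem 1.3] proved that, for a regular category, each of the following is equivalent to the Goursat property.

* **(P)** Every regular epimorphism between cospans of points $X\rightleftarrows Y\leftrightarrows Z$ induces a regular epimorphism between their pullbacks.
* **(Q)** Every regular quotient of a pullback square of points, with its sections, is a pullback.

When the relevant pushouts exist, they also characterised Goursat categories by the Beck–Chevalley condition for regular epimorphisms of points [GR, Theorem 1.4].

Jacqmin and Rodelo [JR] extended (P) to stability properties characterising $n$-permutable categories. Gran, Rodelo and Tchoffo Nguefeu [GRT] used (Q) to show that internal groupoids in a Goursat category are closed under quotients.

Stronger conclusions are known under the Mal'tsev hypothesis.

* In an exact Mal'tsev category, the Beck–Chevalley condition holds for all pushouts of regular epimorphisms (Berger and Bourn [BB, §1]).
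* In a regular Mal'tsev category, regular epimorphisms of simplicial objects are Kan fibrations [V, Proposition 2.3.5].
* In exact Mal'tsev categories, higher extensions and Chinese remainder theorems are governed by distributivity of equivalence relations [SV, G].

These results rest on filling properties that fail in general Goursat categories. For example, a regular category whose simplicial objects are all Kan is Mal'tsev [CKP]. Nor can one simply iterate (P). The limit of a punctured split 3-cube is a pullback along $X_{12}\to X_1\times_{X_\emptyset}X_2$, and outside Mal'tsev categories this map need not even be a regular epimorphism.

### New results

Let $\Omega$ be a finite set, and let $\mathcal K$ be a nonempty family of subsets of $\Omega$ closed under taking subsets. A *split $\mathcal K$-diagram* consists of objects $X_S$ for $S\in\mathcal K$, with functorial maps $p\colon X_S\to X_T$ and $s\colon X_T\to X_S$ for $T\subseteq S$. We require that, for $T,T'\subseteq S$,

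$$\bigl(X_T\xrightarrow{s}X_S\xrightarrow{p}X_{T'}\bigr)=\bigl(X_T\xrightarrow{p}X_{T\cap T'}\xrightarrow{s}X_{T'}\bigr).\tag{1}$$

In particular $ps=1$. Write $\lim_{\mathcal K}X$ for the limit along the maps $p$. A *split cube* is a split $2^\Omega$-diagram. It is *$\mathcal K$-cartesian* if $X_\Omega\to\lim_{\mathcal K}X$ is invertible.

**Theorem A.** *Suppose that $\mathcal K$ has at least two maximal members. For a regular category the following are equivalent:*

1. *the category is Goursat;*
2. *$\lim_{\mathcal K}$ preserves regular epimorphisms of split $\mathcal K$-diagrams;*
3. *regular quotients of $\mathcal K$-cartesian split cubes are $\mathcal K$-cartesian.*

Theorem 1.3 of [GR] is the smallest case, $\mathcal K=\{\emptyset,\{1\},\{2\}\}$.

An *ordered complex* is a finite simplicial set admitting a map to some $\Delta^N$ that preserves nondegenerate simplices. Every finite simplicial complex with totally ordered vertices is one. For a simplicial object $X$, let $X^K$ be the object of maps $K\to X$, which is a finite limit of the objects $X_n$. Consider the property

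$(\mathrm E_K)$: *every regular epimorphism $X\to U$ of simplicial objects induces a regular epimorphism $X^K\to U^K$.*

For a path with two edges this is an instance of (P). Call $K$ *acyclic* if its reduced integral homology vanishes.

**Theorem B.** *Let $K$ be a connected ordered complex.*

1. *If $K$ is acyclic, every Goursat category satisfies $(\mathrm E_K)$.*
2. *If $K$ is not acyclic, $(\mathrm E_K)$ fails for abelian groups.*
3. *If $K$ is not a simplex, every regular category satisfying $(\mathrm E_K)$ is Goursat.*

*Thus $(\mathrm E_K)$ characterises Goursat categories if and only if $K$ is acyclic and is not a simplex.*

Part 1 does not require $K$ to be collapsible, or even contractible.

The next theorem involves no splittings. Let $q\colon X\to U$ be a regular epimorphism and $\mathcal L$ a set of equivalence relations on $X$. A *pattern* over $\mathcal L$ is a finite set $\Gamma$ of triples $(i,j,R)$ with $1\le i,j\le r$ and $R\in\mathcal L$. The conditions $x_i\,R\,x_j$ define a subobject $X^\Gamma\subseteq X^r$, and the conditions $u_i\,q(R)\,u_j$ define $U^\Gamma\subseteq U^r$.

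**Theorem C.** *In a Goursat category, suppose that $\mathcal L$ is a finite distributive sublattice of the lattice of equivalence relations on $X$. The following are equivalent:*

1. *$q(R\wedge S)=q(R)\wedge q(S)$ for all $R,S\in\mathcal L$;*
2. *$\mathcal L$ and $\mathrm{Eq}(q)$ generate a distributive lattice;*
3. *$X^\Gamma\to U^\Gamma$ is a regular epimorphism for every pattern $\Gamma$ over $\mathcal L$.*

Finally, suppose that pushouts of split monomorphisms along regular epimorphisms exist. For a regular epimorphism $\beta\colon Y\to W$, pushing out sections gives a left adjoint $\beta_!$ to the pullback functor $\beta^*\colon\mathrm{Pt}_W\to\mathrm{Pt}_Y$. Consider commutative squares

$$\begin{array}{ccc}X&\xrightarrow{\ \alpha\ }&U\\ {\scriptstyle f}\downarrow&&\downarrow{\scriptstyle g}\\ Y&\xrightarrow{\ \beta\ }&W\end{array}\tag{2}$$

in which $\alpha,\beta$ are regular epimorphisms. The *Beck–Chevalley condition* says that the canonical map $\alpha_!f^*\to g^*\beta_!$ is invertible.

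**Theorem D.** *A regular category with these pushouts is Goursat if and only if the Beck–Chevalley condition holds for every square (2) in which $f(\mathrm{Eq}(\alpha))=\mathrm{Eq}(\beta)$ and $g$ is an effective descent morphism. An exact category with these pushouts is Goursat if and only if the condition holds for every pushout of regular epimorphisms.*

This contains both the Beck–Chevalley theorem of [GR], which requires compatible splittings, and that of [BB], which requires the Mal'tsev property. To my knowledge, Theorems A–D are new beyond the special cases credited above.

## 2. Two intersection lemmas

We use the following results of [CKP]. A regular category is Goursat if and only if $P^\circ P$ is transitive for every relation $P$. In a Goursat category, the equivalence relations on an object form a modular lattice with $R\vee S=RSR$. Their images along regular epimorphisms $q$ are equivalence relations, and

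$$q^{-1}(q(R))=R\vee\mathrm{Eq}(q).\tag{3}$$

We argue with elements as follows. The data of each argument lie in a small full subcategory closed under finite limits and images. By Barr's theorem [B], the regular functors $H$ from this subcategory to sets jointly reflect isomorphisms. They therefore jointly detect inclusions of subobjects and regular epimorphisms. We fix an arbitrary such $H$ and omit it from the notation.

A family of subsets $P(a)\subseteq B$, indexed by $a\in A$, is *definable* if $\{(a,b):b\in P(a)\}$ comes from a relation in the category. This is the case whenever it is described by morphisms and relations of the category, finite conjunctions and existential quantifiers. The Goursat property is equivalent to the following statement, for all $H$ and all definable families.

**(G)** *If $P(a_0)$ meets both $P(a_1)$ and $P(a_2)$, then $P(a_1)$ meets $P(a_2)$.*

From now on the category is Goursat, except when we prove converse implications.

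**Lemma 1.** *Let $P$ be definable and $n\ge1$. If $P(a_i)\cap P(a_j)\ne\emptyset$ for all $i,j\le n$, then $\bigcap_{i\le n}P(a_i)\ne\emptyset$.*

*Proof.* Use induction on $n$, the cases $n\le2$ being trivial. The family $Q(b_1,\dots,b_{n-1})=\bigcap_{i<n}P(b_i)$ is definable. Its member $Q(a_1,\dots,a_1)=P(a_1)$ meets $Q(a_1,\dots,a_{n-1})$ by induction. It also meets $Q(a_n,\dots,a_n)=P(a_n)$. Apply (G). ∎

The next lemma adapts a device from the proof of [GR, Theorem 1.1].

**Lemma 2.** *Let $R,S$ be definable families of subsets of the same object. Suppose that*

$$c,d\in R(a_0)\cap S(b_0),\qquad c\in R(a),\qquad d\in S(b).$$

*Then $R(a)$ meets $S(b)$.*

*Proof.* Put $P(x,y)=R(x)\cap S(y)$. Then $P(a_0,b_0)$ meets $P(a,b_0)$ at $c$ and meets $P(a_0,b)$ at $d$. By (G), $P(a,b_0)$ meets $P(a_0,b)$. ∎

## 3. Lifting without splittings

**Proposition 3.** *Let $\mathcal L$ be a finite distributive sublattice of equivalence relations on $X$, let $\theta\in\mathcal L$, and let $\Gamma$ be a pattern over $\mathcal L$. Suppose that $w_i\,(R\vee\theta)\,w_j$ for all $(i,j,R)\in\Gamma$. Then there are $x_i$ with $x_i\,\theta\,w_i$ such that $x_i\,R\,x_j$ for all $(i,j,R)\in\Gamma$.*

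*Proof.* Adjoin the diagonal $\Delta_X$ to $\mathcal L$, and use induction on $\theta$. The case $\theta=\Delta_X$ is trivial. Otherwise choose $\theta'\in\mathcal L$ covered by $\theta$. It suffices to find $w_i'\,\theta\,w_i$ with $w'_i\,(R\vee\theta')\,w'_j$ for all $(i,j,R)\in\Gamma$. Put

$$M=\bigvee\{R\in\mathcal L:R\wedge\theta\le\theta'\}.$$

Distributivity gives $M\wedge\theta=\theta'$.

Consider the definable family $P(w)=\{y:\exists x\ (w\,\theta\,x\text{ and }x\,M\,y)\}$. Two members $P(w),P(w')$ meet exactly when $w,w'$ are related by $\theta M\theta=M\vee\theta$. Partition the $w_i$ by their $(M\vee\theta)$-classes and apply Lemma 1 to each part. This gives $w_i'\,\theta\,w_i$ such that

$$w_i\,(M\vee\theta)\,w_j\ \Longrightarrow\ w_i'\,M\,w_j'.$$

Let $(i,j,R)\in\Gamma$. We still have $w_i'\,(R\vee\theta)\,w_j'$. If $R\le M$, then $w_i',w_j'$ are related by $(R\vee\theta)\wedge M=R\vee\theta'$. If $R\not\le M$, then $\theta'\vee(R\wedge\theta)=\theta$ by the covering property, so $R\vee\theta=R\vee\theta'$. ∎

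The following is a special case of a result of Jónsson [J]. We include a proof.

**Lemma 4.** *Let $\mathcal L$ be a finite distributive sublattice of a bounded modular lattice. Suppose that $T$ satisfies $(R\vee T)\wedge(S\vee T)=(R\wedge S)\vee T$ for all $R,S\in\mathcal L$. Then $\mathcal L$ and $T$ generate a finite distributive lattice.*

*Proof.* We may assume $0,1\in\mathcal L$. In the given identity, take the meet with $R$, then the join with $S$, then the meet with $T$. Modularity gives successively

$$\begin{aligned}R\wedge(S\vee T)&=(R\wedge S)\vee(R\wedge T),\\ (R\vee S)\wedge(S\vee T)&=S\vee(R\wedge T),\\ (R\vee S)\wedge T&=(S\wedge T)\vee(R\wedge T).\end{aligned}$$

On the finite distributive lattice of pairs $R\le S$ in $\mathcal L$, define

$$\varphi(R,S)=R\vee(S\wedge T)=(R\vee T)\wedge S.$$

The first expression shows that $\varphi$ preserves joins, and the second that it preserves meets. Its image contains $\varphi(R,R)=R$ and $\varphi(0,1)=T$. ∎

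**Proof of Theorem C.** Put $\theta=\mathrm{Eq}(q)$. By (3), condition 1 gives the hypothesis of Lemma 4 for $T=\theta$, so 1 implies 2.

Assume 2. The generated lattice is finite, being finitely generated and distributive. Given $(u_i)\in U^\Gamma$, choose arbitrary lifts $w_i$. By (3) they satisfy the hypothesis of Proposition 3, which gives a lift in $X^\Gamma$. So 2 implies 3.

Condition 1 is the case $\Gamma=\{(1,2,R),(1,2,S)\}$ of 3. ∎

**Distributivity cannot be omitted.** Take $q\colon\mathbb Z^2\to(\mathbb Z/2)^2$. Let $\mathcal L$ be the five-element lattice generated by the kernel pairs of $x$, $y$ and $x+y$. Condition 1 holds. Consider the pattern recording all relations among the four elements $(i,j)$ of $(\mathbb Z/2)^2$. A lift would consist of points $(a_i,b_j)$ with $a_i\equiv i \pmod 2$ and

$$a_0+b_0=a_1+b_1,\qquad a_0+b_1=a_1+b_0.$$

These equations force $a_0=a_1$, a contradiction.

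## 4. Split diagrams

Call an equivalence relation $R$ *invariant* under an endomorphism $e$ if $x\,R\,y$ implies $ex\,R\,ey$. The invariant equivalence relations form a sublattice, because joins are composites.

**Lemma 5.** *Let $e$ be idempotent. Every $e$-invariant $R$ satisfies $R\vee\mathrm{Eq}(e)=e^{-1}(R)$. If $\mathcal L$ is a finite distributive sublattice generated by $e$-invariant relations, then $\mathcal L$ and $\mathrm{Eq}(e)$ generate a finite distributive lattice.*

*Proof.* The relation $e^{-1}(R)$ contains $R$ and $\mathrm{Eq}(e)$. Conversely, if $ex\,R\,ey$, then $x\ \mathrm{Eq}(e)\ ex\ R\ ey\ \mathrm{Eq}(e)\ y$. Since $e^{-1}$ preserves meets, Lemma 4 applies. ∎

**Lemma 6.** *Let $e_1,\dots,e_n$ be commuting idempotents on $X$, and let $\theta$ be invariant under all of them. For any $w_1,\dots,w_r\in X$ there are $x_i\,\theta\,w_i$ such that, for all $i,j,k$,*

$$e_kw_i\ \theta\ e_kw_j\ \Longrightarrow\ e_kx_i=e_kx_j.$$

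*Proof.* Each $\mathrm{Eq}(e_k)$ is invariant under all the idempotents. Starting from $\{\theta\}$ and applying Lemma 5 repeatedly, we see that $\theta$ and the $\mathrm{Eq}(e_k)$ generate a finite distributive lattice. Also $\mathrm{Eq}(e_k)\vee\theta=e_k^{-1}(\theta)$. Apply Proposition 3. ∎

Let $X$ be a split $\mathcal K$-diagram in any finitely complete category. Put $\hat X=\lim_{\mathcal K}X$, with projections $\pi_S$. For $T\subseteq\Omega$, define $e_T\colon\hat X\to\hat X$ by $(e_Tx)_S=s(x_{S\cap T})$. For $T\in\mathcal K$, define $\iota_T\colon X_T\to\hat X$ to have components $X_T\to X_{S\cap T}\to X_S$. By (1) these maps are well defined. They are natural in $X$, and

$$e_Te_{T'}=e_{T\cap T'},\qquad e_\Omega=1,\qquad \pi_T\iota_T=1,\qquad\iota_T\pi_T=e_T.$$

Moreover $\pi_T\iota_S=p$ and $\iota_Ss=\iota_T$ for $T\subseteq S\in\mathcal K$. Splitting the idempotents $e_T$ therefore extends $X$, functorially, to a $\mathcal K$-cartesian split cube.

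**Proof of Theorem A.**

*1 ⇒ 2.* Let $q\colon X\to U$ be a regular epimorphism of split $\mathcal K$-diagrams, and let $\theta$ be the kernel pair of $\hat q\colon\hat X\to\hat U$. By naturality, $\theta$ is invariant under the $e_T$.

Given $u\in\hat U$, choose $y_S\in X_S$ lifting $u_S$ and put $w^S=\iota_Sy_S$. For $T\subseteq S$ we have

$$\hat qe_Tw^S=\iota_Tu_T=\hat qe_Tw^T.$$

Lemma 6 gives $x^S\,\theta\,w^S$ with $e_Tx^S=e_Tx^T$, that is, $\pi_Tx^S=\pi_Tx^T$. Hence $(\pi_Sx^S)_{S\in\mathcal K}$ belongs to $\hat X$, and it lifts $u$.

*1 ⇒ 3.* Let $q\colon X\to U$ be a regular epimorphism of split cubes, with $X$ $\mathcal K$-cartesian. By 2, the map $U_\Omega\to\lim_{\mathcal K}U$ is a regular epimorphism.

Suppose that $u,u'\in U_\Omega$ have the same image under this map. Apply Lemma 6 to lifts of $u,u'$, with $\theta=\mathrm{Eq}(q_\Omega)$ and the commuting idempotents $X_\Omega\to X_T\to X_\Omega$. We obtain lifts $x,x'$ with the same image in every $X_T$, $T\in\mathcal K$. Then $x=x'$, so $u=u'$.

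*3 ⇒ 2.* Extend $q\colon X\to U$ to a morphism of $\mathcal K$-cartesian cubes and take its image. This image agrees with $U$ on $\mathcal K$, and is $\mathcal K$-cartesian by 3. Thus the image of $\hat q$ is $\hat U$.

*2 ⇒ 1.* Given a cospan of points $X\rightleftarrows Y\leftrightarrows Z$, place $X$ and $Z$ at two maximal members of $\mathcal K$. Place $Y$ at all other members, with identity maps between its copies. This is a split $\mathcal K$-diagram with limit $X\times_YZ$. Hence 2 implies (P), and the category is Goursat by [GR]. ∎

**Corollary 7.** *In a Goursat category, every reflector with regular epimorphic units preserves limits of split $\mathcal K$-diagrams. When the required pushouts exist, so does $\beta_!$ for every regular epimorphism $\beta$.*

*Proof.* The claim is trivial if $\mathcal K$ has a largest member. Otherwise extend the diagram to a $\mathcal K$-cartesian cube. Apply Theorem A(3) to the unit of the reflection, or to the natural regular epimorphisms $Z\to\beta_!Z$. The limits concerned are connected, so in categories of points they are computed on domains. ∎

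This extends [GR, Proposition 2.1 and Theorem 1.4(ii)].

**Finiteness cannot be omitted.** A variety satisfying (P) for wide pullbacks of countably many points is Mal'tsev. To see this, take the points of free algebras

$$F(x,y_1,y_2,\dots)\to F(y_1,y_2,\dots),\qquad x\mapsto y_i\qquad(i\ge1).$$

Map each onto the point $F(x,y)\to F(y)$ by identifying all the $y_j$ with $y$. A lift of $(x,x,\dots)$ gives terms $t_i$ and one term $m$ such that

$$t_i(x,y,y,\dots)=x,\qquad t_i(y_i,y_1,y_2,\dots)=m(y_1,\dots,y_r).$$

Choose $i>r$. In $t_i$, substitute $y$ for $y_i$ and $z$ for all other $y_j$. The resulting term satisfies $t(x,y,y)=x$ and $t(y,y,z)=m(z,\dots,z)=z$, so it is a Mal'tsev term.

## 5. Simplicial objects

Call the nondegenerate simplices of an ordered complex its *cells*. The map to $\Delta^N$ labels the vertices by integers that strictly increase along each cell. In particular each cell is an embedded standard simplex. We identify it with that subcomplex, and write $\tau\le\sigma$ for the face relation.

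An inclusion $K\subset L$ of ordered complexes is an *expansion* if $L$ has exactly two more cells: a cell $\sigma$ and one of its facets $d_k\sigma$. Then $L$ is obtained by attaching $\sigma$ to $K$ along a horn.

Fix a regular epimorphism $q\colon X\to U$ of simplicial objects. Under the convention of §2 we regard it as a surjection of simplicial sets. "Lifts" always means "lifts through $q$".

### Lifting along expansions

**Lemma 8.** *Let $K\subset L$ be an expansion and $u\colon L\to U$ a map. If $u|_K$ lifts, then $u$ lifts.*

The given lift on $K$ may have to change.

*Proof.* Let $\sigma$ have dimension $n$. Choose lifts $x\in X^K$ of $u|_K$ and $y\in X^\sigma$ of $u|_\sigma$. We modify both so that they agree on the horn. As in Moore's horn-filling argument for simplicial groups, we treat the facets $d_j\sigma$ in the order

$$j=0,1,\dots,k-1,\ n,n-1,\dots,k+1.$$

Suppose that $x,y$ agree on the union $B$ of the facets already treated, and let $\tau=d_j\sigma$ be the next facet. Put $j'=j+1$ if $j<k$, and $j'=j-1$ if $j>k$. The index $j'$ has not been treated.

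An injective monotone map $[n]\to[N]$ has a monotone retraction, so there is a retraction $L\to\Delta^N\to\sigma$. Follow it by the retraction $\sigma\to\tau$ sending vertex $j$ to vertex $j'$. The resulting retraction $\rho\colon L\to\tau$ maps each treated facet $d_i\sigma$ into itself, since $i\ne j'$. Thus $\rho(B)\subseteq B\cap\tau$.

Put $c=x|_\tau$ and $d=y|_\tau$, and let $a=c\rho$ and $b=d\rho$ in $X^L$. Then

$$qa=qb,\qquad a|_B=b|_B,\qquad a|_\tau=c,\qquad b|_\tau=d.\tag{4}$$

For $v\in X^K$ and $w\in X^\sigma$, define subsets of $X^\tau$ by

$$\begin{aligned}R(v)&=\{v'|_\tau: v'\in X^K,\ qv'=qv,\ v'|_B=v|_B\},\\ S(w)&=\{w'|_\tau: w'\in X^\sigma,\ qw'=qw,\ w'|_B=w|_B\}.\end{aligned}$$

These families are definable. By (4), $c,d\in R(a|_K)\cap S(a|_\sigma)$. Also $c\in R(x)$ and $d\in S(y)$. By Lemma 2, $R(x)$ meets $S(y)$. This gives new lifts that agree on $B\cup\tau$.

After the last step the two lifts agree on the horn, so they glue. ∎

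### Strictifying homotopy lifts

The subdivision $\mathrm{sd}\,K$ of an ordered complex is the nerve of its poset of cells. Let $\ell\colon\mathrm{sd}\,K\to K$ be the last-vertex map.

**Lemma 9.** *Let $K$ be an ordered complex and $u\colon K\to U$ a map. If $u\ell$ lifts, then $u$ lifts.*

*Proof.* Define a complex $M$ whose cells are the symbols

$$(\tau;\ \sigma_1<\dots<\sigma_r),\qquad r\ge0.$$

Here the $\sigma_i$ are cells of $K$, and $\tau$ is a cell of $K$ or is empty. We require $\tau\le\sigma_1$ when both are present, and exclude the wholly empty symbol. The vertices of such a cell are those of $\tau$, followed by one new vertex for each $\sigma_i$. Faces are obtained by deleting vertices.

Labelling the new vertex $\sigma$ by $N+1+\dim\sigma$ shows that $M$ is an ordered complex. The cells with $r=0$ form $K$, and those with $\tau$ empty form $\mathrm{sd}\,K$. Sending each new vertex $\sigma_i$ to the last vertex of $\sigma_i$ maps the displayed cell monotonically into $\sigma_r$. This defines a retraction $\mu\colon M\to K$ extending $\ell$.

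The cells outside $\mathrm{sd}\,K$ fall into pairs

$$(\tau;\ \tau<\sigma_1<\dots<\sigma_r),\qquad(\tau;\ \sigma_1<\dots<\sigma_r),$$

with $\tau$ nonempty and $r\ge0$. The second cell is a facet of the first. Every other facet of the first either has smaller (possibly empty) $\tau$, or belongs to a pair with the same $\tau$ and smaller $r$.

Adding the pairs in lexicographic order of $(\dim\tau,r)$ therefore builds $M$ from $\mathrm{sd}\,K$ by expansions. By Lemma 8, $u\mu$ lifts. Restrict this lift to $K$. ∎

We use Kan's functor $\mathrm{Ex}$, the right adjoint of $\mathrm{sd}$ [GJ, III.4]. It is given by $(\mathrm{Ex}\,X)_n=X^{\mathrm{sd}\,\Delta^n}$, and $\ell$ induces a natural map $X\to\mathrm{Ex}\,X$. Each finite iterate $\mathrm{Ex}^mX$ is built from finite limits, so it comes from a simplicial object of our category. The colimit $\mathrm{Ex}^\infty X$ is formed in simplicial sets. It is a Kan complex, and $X\to\mathrm{Ex}^\infty X$ is a weak equivalence.

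**Proposition 10.** *Let $K$ be an ordered complex. A map $u\colon K\to U$ lifts if and only if its geometric realisation $|u|$ factors through $|q|$ up to homotopy.*

*Proof.* Only sufficiency needs proof. The complex $\mathrm{sd}\,\Delta^n$ is a cone, so it is built from a vertex by expansions. By Lemma 8, $\mathrm{Ex}\,q$ is a regular epimorphism. By induction, so is every $\mathrm{Ex}^mq$. Thus Lemmas 8 and 9 apply to these maps too.

Since $\mathrm{Ex}^\infty X$ and $\mathrm{Ex}^\infty U$ are Kan, the hypothesis gives a map $x\colon K\to\mathrm{Ex}^\infty X$ and a homotopy $h\colon K\times\Delta^1\to\mathrm{Ex}^\infty U$ from $(\mathrm{Ex}^\infty q)x$ to $u$. As $K$ is finite, these data are defined at some finite stage $m$.

The prism $K\times\Delta^1$ is an ordered complex: add the labels of the two coordinates. The standard filtration of prisms by horn attachments [GJ, I.4] builds it from $K\times\{0\}$ by expansions. By Lemma 8, $h$ lifts through $\mathrm{Ex}^mq$. In particular $K\to U\to\mathrm{Ex}^mU$ does.

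If $m>0$, adjunction shows that $\mathrm{sd}\,K\xrightarrow{\ell}K\to\mathrm{Ex}^{m-1}U$ lifts through $\mathrm{Ex}^{m-1}q$. By Lemma 9, so does $K\to\mathrm{Ex}^{m-1}U$. Repeating this step shows that $u$ lifts. ∎

The next lemma is an analogue of Taylor's theorem on fundamental groups of topological algebras [T].

**Lemma 11.** *For every simplicial object $U$ and vertex $v$, the group $\pi_1(|U|,v)$ is abelian.*

*Proof.* For edges $e,e'$ of a simplicial object, let $P(e,e')$ consist of the edges $c$ for which there are 2-simplices $t,t'$ with

$$d_2t=e,\quad d_0t=c,\quad d_2t'=c,\quad d_0t'=e',\quad d_1t=d_1t'.$$

This family is definable. Membership implies the equality of path classes $[e][c]=[c][e']$.

Let $g,h\in\pi_1(|U|,v)$. In the Kan complex $\mathrm{Ex}^\infty U$, represent $g$, $h$ and $h^{-1}gh$ by loops $a,b,a'$ at $v$. Since $[a][b]=[b][a']$, the Kan condition gives $b\in P(a,a')$. These edges and the witnessing 2-simplices lie in some $\mathrm{Ex}^mU$, where we now work.

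Write $1=s_0v$. Degenerate 2-simplices show that $1,b\in P(1,1)$ and $1\in P(a,a)$. By (G), there is $c\in P(a,a)\cap P(a,a')$. Then $[c][a]=[a][c]=[c][a']$, so $g=h^{-1}gh$. ∎

### Proof of Theorem B

*Part 1.* Let $K$ be acyclic and $u\colon K\to U$ a map. The group $\pi_1|K|$ is perfect, so by Lemma 11 it maps trivially to $\pi_1|U|$. Hence $|u|$ factors through the universal cover $E$ of a component of $|U|$.

The obstructions to a null-homotopy of $|K|\to E$ lie in the groups $H^i(K;\pi_iE)$ for $i\ge2$; see [H, Corollary 4.73], applied to the cone on $K$. These groups vanish by acyclicity. So $|u|$ is homotopic to the constant map at a vertex. That map lifts, and Proposition 10 shows that $u$ lifts.

*Part 2.* Choose $i>0$ with $A=H_i(K;\mathbb Z)\ne0$. Then $H^i(K;A)\ne0$ by the universal coefficient theorem. Using normalised cochains and cocycles, define simplicial abelian groups

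$$X_n=C^{i-1}(\Delta^n;A),\qquad U_n=Z^i(\Delta^n;A).$$

The coboundary $X\to U$ is surjective in every degree. The induced map $X^K\to U^K$ is the coboundary $C^{i-1}(K;A)\to Z^i(K;A)$, which is not surjective.

*Part 3.* Since $K$ is connected and is not a simplex, some cell is a face of two distinct maximal cells. Choose $\tau$ maximal with this property, put $m=\dim\tau$, and fix a maximal cell $\sigma>\tau$. Every cell properly containing $\tau$ lies in exactly one maximal cell.

Let $P$ be a relation from $A$ to $B$. For a finite simplicial set $J$, let $J_r$ be its set of all $r$-simplices, including degenerate ones. Put

$$Z(J)=A^{J_{m+1}\times\{0,\dots,m+1\}},$$

$$X(J)=\{(z,y)\in Z(J)\times B^{J_m}: y(d_i\phi)\in P(z(\phi,i))\text{ for all }\phi,i\}.$$

Then $X_n=X(\Delta^n)$ and $Z_n=Z(\Delta^n)$ are simplicial objects, with $X^K=X(K)$ and $Z^K=Z(K)$. Let $U\subseteq Z$ be the image of the projection $X\to Z$.

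To verify (G), suppose that $P(a_0)$ meets both $P(a_1)$ and $P(a_2)$. Define $z\in Z(K)$ by

$$z(\phi,i)=\begin{cases}a_1&\text{if $\phi$ is a cell, $d_i\phi=\tau$ and $\phi\le\sigma$},\\ a_2&\text{if $\phi$ is a cell, $d_i\phi=\tau$ and $\phi\not\le\sigma$},\\ a_0&\text{otherwise.}\end{cases}$$

On $\sigma$ only the values $a_0,a_1$ occur. On any other maximal cell only $a_0,a_2$ occur. So on each maximal cell, $z$ has a lift to $X$ with $y$ constant. Therefore $z\in U^K$.

By $(\mathrm E_K)$ there is $(z,y)\in X(K)$. Both of the first two cases in the definition of $z$ occur, so $y(\tau)\in P(a_1)\cap P(a_2)$. This proves (G).

Finally, $(\mathrm E_{\Delta^n})$ holds in every regular category, including the non-Goursat category of sets. This gives the last assertion of the theorem. ∎

**Corollary 12.** *Let $K\subseteq\Delta^n$ be acyclic, and let $X\to U$ be a regular epimorphism of simplicial objects in a Goursat category. If $X_n\to X^K$ is a regular epimorphism, then so is $U_n\to U^K$. The same holds for monomorphisms.*

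*Proof.* The first claim is immediate from Theorem B. For the second, the ordered complex $J=\Delta^n\cup_K\Delta^n$ is acyclic by Mayer–Vietoris. Two $n$-simplices of $U$ that agree on $K$ define a map $J\to U$. This map lifts to two $n$-simplices of $X$ that agree on $K$, and these are equal. ∎

Take $K$ to be a horn. It follows that internal Kan complexes are closed under regular quotients. So are internal $r$-hypergroupoids, that is, Kan complexes with unique horn fillers above dimension $r$. This is a version in all dimensions of the result on groupoids in [GRT].

## 6. The Beck–Chevalley condition

We use three standard facts about descent [JST]. Regular epimorphisms in a regular category are descent morphisms. Regular epimorphisms in an exact category are effective descent morphisms. Split epimorphisms are always effective descent morphisms. We also use the fact that every regular category has a fully faithful regular embedding into an exact category [L].

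**Proof of Theorem D.** Let $\mathcal C$ be Goursat. Suppose that in (2) we have $f(\mathrm{Eq}(\alpha))=\mathrm{Eq}(\beta)$ and that $g$ is an effective descent morphism. The first condition makes $f$, and hence $g$, a regular epimorphism.

Let $l\colon Z\to Y$ be a point with section $k$. Put $Q=X\times_YZ$, with section $j=\langle1,kf\rangle\colon X\to Q$. The defining pushouts give regular epimorphisms

$$\gamma\colon Z\to\beta_!Z,\qquad\delta\colon Q\to\alpha_!Q.$$

The Beck–Chevalley map $\kappa$ is determined by $\kappa\delta=\alpha\times\gamma$. Put $D=\mathrm{Eq}(\delta)$ and $T=\pi_Z(D)$. As $\pi_Z$ is a regular epimorphism, $T$ is an equivalence relation. Moreover

$$k(\mathrm{Eq}(\beta))\le T\le\mathrm{Eq}(\gamma).\tag{5}$$

For the first inclusion, lift a pair in $\mathrm{Eq}(\beta)$ to $\mathrm{Eq}(\alpha)$ and apply $j$. The second holds because $\gamma\pi_Z$ factors through $\delta$.

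*Step 1: computing $D$.* Let $e=j\pi_X$, an idempotent with $\mathrm{Eq}(e)=\mathrm{Eq}(\pi_X)$. Let $\pi',j'$ be the projection and section of the point $\alpha_!Q$. Then

$$\delta e=j'\alpha\pi_X=j'\pi'\delta,\qquad\pi_Ze=kl\pi_Z.$$

So $D$ and $\mathrm{Eq}(\pi_Z)$ are $e$-invariant, and $e^{-1}(D)=\mathrm{Eq}(\alpha\pi_X)$. Any two elements of a lattice generate a finite distributive sublattice. By Lemma 5, therefore, $D$, $\mathrm{Eq}(\pi_Z)$ and $\mathrm{Eq}(\pi_X)$ generate a distributive lattice. The two kernel pairs intersect in the diagonal, so

$$D=(D\vee\mathrm{Eq}(\pi_X))\wedge(D\vee\mathrm{Eq}(\pi_Z))=\mathrm{Eq}(\alpha\pi_X)\wedge\pi_Z^{-1}(T).\tag{6}$$

*Step 2: identifying $\alpha_!Q$.* Embed $\mathcal C$ in an exact category $\mathcal E$, and form the quotient $t\colon Z\to Z/T$ there. By (5), $\beta l$ induces a map $Z/T\to W$. We claim that

$$\alpha\times t\colon Q\to U\times_W(Z/T)$$

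is a regular epimorphism.

An element of the codomain has the form $(\alpha x,tz)$, where $c=fx$ and $d=lz$ satisfy $\beta c=\beta d$. Choose $(x_0,x_1)\in\mathrm{Eq}(\alpha)$ over $(c,d)$. Consider the following families, which are definable in $\mathcal C$:

$$R(v)=\{fv':\alpha v'=\alpha v\},\qquad S(w)=\{lw':w'\,T\,w\}.$$

By the choice of $x_0$ and by (5), we have $c,d\in R(x_0)\cap S(kc)$. Also $c\in R(x)$ and $d\in S(z)$. Lemma 2 gives $x',z'$ with $\alpha x'=\alpha x$, $z'\,T\,z$ and $fx'=lz'$. This proves the claim.

By (6), the kernel pair of $\alpha\times t$ is $D$. Hence $\alpha_!Q\cong g^*(Z/T)$.

*Step 3: descent.* The object $g^*(Z/T)$, with its canonical descent datum, now lies in $\mathcal C$ up to isomorphism. Since $g$ is effective for descent in $\mathcal C$, this datum comes from an object of $\mathcal C/W$. That object is isomorphic to $Z/T$, since $g$ is a descent morphism in $\mathcal E$. We may therefore take $t$ in $\mathcal C$.

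By (5), $tk$ factors through $\beta$. The pushout property then makes $t$ factor through $\gamma$. Together with (5), this gives $T=\mathrm{Eq}(\gamma)$. Thus $Z/T\cong\beta_!Z$, and $\kappa$ is invertible by Step 2.

*The exact case.* Let $\mathcal C$ be exact Goursat, and let (2) be a pushout of regular epimorphisms. Then $f(\mathrm{Eq}(\alpha))$ is an effective equivalence relation whose quotient is that pushout, so it equals $\mathrm{Eq}(\beta)$. Also $g$ is an effective descent morphism. The preceding argument applies.

*The converses.* A regular epimorphism of points is a pushout of regular epimorphisms. It also satisfies the hypotheses of the first assertion, since both $g$ and $\mathrm{Eq}(\alpha)\to\mathrm{Eq}(\beta)$ are split. So in either case the Beck–Chevalley condition holds for such squares.

Given a regular epimorphism from $X\rightleftarrows Y\leftrightarrows Z$ to $U\rightleftarrows W\leftrightarrows V$, the induced map of pullbacks factors as

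$$X\times_YZ\longrightarrow\alpha_!f^*Z\cong U\times_W\beta_!Z\longrightarrow U\times_WV.$$

The first arrow is a regular epimorphism. The last is a pullback of the regular epimorphism $\beta_!Z\to V$. Hence (P) holds, and the category is Goursat by [GR]. ∎

## References

[B] M. Barr, *Exact categories*, Lecture Notes in Math. 236, Springer (1971), 1–120.

[BB] C. Berger and D. Bourn, *Central reflections and nilpotency in exact Mal'tsev categories*, arXiv:1511.00824.

[CKP] A. Carboni, G. M. Kelly and M. C. Pedicchio, *Some remarks on Maltsev and Goursat categories*, Appl. Categ. Structures 1 (1993), 385–421.

[G] M. Gran, *A new characterization of arithmetical categories and Pixley's theorem*, arXiv:2609.06248.

[GJ] P. Goerss and J. F. Jardine, *Simplicial Homotopy Theory*, Birkhäuser, 1999.

[GR] M. Gran and D. Rodelo, *Beck–Chevalley condition and Goursat categories*, arXiv:1512.04066.

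[GRT] M. Gran, D. Rodelo and I. Tchoffo Nguefeu, *Some remarks on connectors and groupoids in Goursat categories*, Log. Methods Comput. Sci. 13(3:14) (2017).

[H] A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.

[J] B. Jónsson, *Distributive sublattices of a modular lattice*, Proc. Amer. Math. Soc. 6 (1955), 682–688.

[JR] P.-A. Jacqmin and D. Rodelo, *Stability properties characterising n-permutable categories*, Theory Appl. Categ. 32 (2017), 1563–1587.

[JST] G. Janelidze, M. Sobral and W. Tholen, *Beyond Barr exactness: effective descent morphisms*, in *Categorical Foundations*, Cambridge University Press, 2004.

[L] S. Lack, *A note on the exact completion of a regular category, and its infinitary generalizations*, Theory Appl. Categ. 5 (1999), 70–80.

[SV] C. S. Simeu and T. Van der Linden, *Higher extensions in exact Mal'tsev categories: distributivity of congruences and the $3^n$-Lemma*, arXiv:1807.03164.

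[T] W. Taylor, *Varieties obeying homotopy laws*, Canad. J. Math. 29 (1977), 498–527.

[V] T. Van der Linden, *Homology and homotopy in semi-abelian categories*, arXiv:math/0607100.
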